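\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\own}{own}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\leftarrow}

\title{A Small Constant and a Logarithmic Threshold\\ for Individual Preference Stable Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an $\alpha$-IP stable clustering, no point can reduce its average distance to its cluster by a factor of more than $\alpha$ by switching clusters. Aamand et al.\ (NeurIPS 2023) proved that every $n$-point metric has an $O(1)$-IP stable $k$-clustering, and their proof gives $\alpha=240$. We lower this to $\alpha=5.35$ for all $k$, with a polynomial time algorithm. The same proof shows that the natural local search terminates at this constant, where the previous guarantee was $O(\log n)$. It also gives stable clusterings that approximate $k$-means within a constant factor, answering a question of Aamand et al.
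We then determine when the factor can tend to $1$. For $k\le\frac1{10}\log_2 n$, every metric has a $(1+O(n^{-1/6}))$-IP stable $k$-clustering, which is optimal up to the lower-order term. For $C\log n\le k\le n-C$, where $C$ is an absolute constant, some metric has no $1.01$-IP stable $k$-clustering.
\end{abstract}

\section{Introduction}
When the points of a dataset are people, a clustering may have to be acceptable to each of them. Individual preference (IP) stability, proposed by Ahmadi et al.~\cite{ahmadi}, formalizes this: each point should be at least as close, on average, to its own cluster as to any other. The condition can be read as envy-freeness, or as an equilibrium of the game in which points choose their clusters.

Exact stability is sometimes impossible. Aamand et al.~\cite{aamand} showed that it can always be achieved up to a constant factor. This constant measures how much an individual may lose by staying put, so its size matters. In this paper we study how small it can be.

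\subsection{Problem Statement and Preliminaries}
The input is a set $P$ of $n$ points in a metric space $(M,d)$ and an integer $k$ with $2\le k\le n$. A \emph{$k$-clustering} is a partition of $P$ into $k$ non-empty sets, and $C(p)$ is the cluster of $p$. For non-empty $S\subseteq P$, let
\[
\avg(p,S)=\frac1{|S|}\sum_{q\in S}d(p,q).
\]
We put $\own(p)=\avg(p,C(p)\setminus\{p\})$, and $\own(p)=0$ if $C(p)=\{p\}$.

\begin{definition}[Approximate IP Stability \cite{ahmadi}]
A point $p$ \emph{$\alpha$-envies} a cluster $C'\ne C(p)$ if $\own(p)>\alpha\cdot\avg(p,C')$. A clustering is \emph{$\alpha$-IP stable} if no point $\alpha$-envies any cluster.
\end{definition}

Let $\alpha^*(n,k)$ be the infimum of all $\alpha$ such that every $n$-point metric has an $\alpha$-IP stable $k$-clustering. The uniform metric shows that $\alpha^*(n,k)\ge1$ for $2\le k<n$. The ball carving algorithm of~\cite{aamand} produces, for some scale $r_0$, clusters of diameter at most $4r_0$ whose average distance from every outside point is at least $r_0/60$. Thus $\alpha^*(n,k)\le240$. To our knowledge, no smaller bound valid for all $n$ and $k$ has appeared since.

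\subsection{Our Results}
\paragraph{A Small Constant for Every $k$.}
Our main theorem makes no assumption on the metric or on $k$.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
Every set of $n$ points in a metric space has a $5.35$-IP stable $k$-clustering for every $k\le n$. A deterministic algorithm finds one in polynomial time.
\end{theorem}

\paragraph{Local Search and a $k$-Means Guarantee.}
The natural local search repeatedly moves a point to a cluster that it $\alpha$-envies. Mosenzon and Vakilian~\cite{mv} proved that it terminates when $\alpha\ge2\log n$. We show that $\alpha=5.35$ suffices, from any starting clustering and for any order of moves.

Our algorithm also increases the $k$-means cost of its starting clustering by a factor of at most $7.2$. Metric $k$-means has a polynomial time constant-factor approximation~\cite{gt}. We therefore obtain, in polynomial time, a clustering that is both $5.35$-IP stable and an $O(1)$-approximation for $k$-means. Whether stability is compatible with $k$-means was left open in~\cite{aamand}.

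\paragraph{The Threshold for Near-Exact Stability.}
When $k$ is small compared with $n$, we find the optimal constant: it is $1$. We also show that, apart from $k=n-O(1)$, this happens only for $k=O(\log n)$.

\begin{theorem}[Informal; see Theorems~\ref{thm:few} and~\ref{thm:lower}]
If $2\le k\le\frac1{10}\log_2n$, then $\alpha^*(n,k)=1+O(n^{-1/6})$. There is an absolute constant $C$ such that $\alpha^*(n,k)\ge1.01$ whenever $C\log n\le k\le n-C$.
\end{theorem}

In particular, for any fixed $0<\varepsilon\le0.01$, the number of points beyond which a $(1+\varepsilon)$-IP stable $k$-clustering always exists is $2^{\Theta(k)}$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Range of $k$ & Factor & Reference & Remark\\ \hline\hline
All & $O(n)$ & \cite{ahmadi} & \\ \hline
All & $O(\log n)$ & \cite{mv} & Time $\widetilde O(nk)$\\ \hline
All & $240$ & \cite{aamand} & $O(1)$ for $k$-center\\ \hline
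All & $5.35$ & \textbf{This work} & $O(1)$ for $k$-means\\ \hline
$k\le\frac1{10}\log_2n$ & $1+O(n^{-1/6})$ & \textbf{This work} & Randomized\\ \hline
$C\log n\le k\le n-C$ & $\ge1.01$ & \textbf{This work} & Lower bound\\ \hline
\end{tabular}
\caption{IP stable $k$-clustering of $n$ points in a general metric.}
\end{table}

We do not determine the best constant that works for all $n$ and $k$. By Theorem~\ref{thm:main} and Appendix~\ref{app:four}, it lies between $13/12$ and $5.35$. Our algorithm for general $k$ is also slower than those of~\cite{aamand,mv}, and it does not retain the $k$-center guarantee of~\cite{aamand}.

\subsection{Technical Overview}
The analysis in~\cite{mv} uses a potential $\Phi$ on clusters for which $\Phi(S\cup\{p\})-\Phi(S)$ lies between $\avg(p,S)$ and $\alpha\cdot\avg(p,S)$. Such a potential cannot give a constant $\alpha$. To see this, let singletons have potential zero, and take $N$ copies of a point together with one point at distance $1$. Adding the lone point last shows that the potential of this set is at most $\alpha$. Adding it first shows that the potential is at least $1+\frac12+\dots+\frac1N$.

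The obstruction disappears if the increments follow $\avg(p,S)^2$, since $\sum_j j^{-2}$ converges. We construct such a potential. We view a function $u$ on $S$ with $u(q)+u(q')\ge d(q,q')$ as the distance to a virtual center; these functions are familiar from the tight span of a metric~\cite{isbell,dress}. The potential is the minimum over $u$ of roughly
\[
9\sum_{q\in S}u(q)^2-\frac3{|S|}\Big(\sum_{q\in S}u(q)\Big)^2.
\]
The first term resembles the $k$-means cost. The second makes the increment large even for a point at the center of a wide cluster. The lower bound on the increments is a variant of the telescoping step in the classical proof of Hardy's inequality~\cite{hlp}. The upper bound follows from the optimality conditions for $u$. To get a polynomial running time, we use the merge-and-split idea of~\cite{mv}.

For small $k$, we make all clusters look alike from every point. Aamand et al.~\cite[Appendix B]{aamand} observed that a uniformly random coloring does this, up to a constant, in unweighted graphs. In a general metric, outliers get in the way. We turn well-separated outliers into singletons and distribute the other outliers deterministically. We then give each cluster a random share of the remaining points, proportional to the total distance from its outliers to the median.

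For the lower bound, we chain four-point gadgets at geometrically decreasing scales. A singleton in one gadget forces a singleton in the next. More than $C\log n$ clusters start this cascade, and it cannot stop before the end of the chain.

\subsection{Related Work}
\paragraph{IP Stability.}
Ahmadi et al.~\cite{ahmadi} gave a four-point instance with no $1$-IP stable $2$-clustering, and proved that deciding existence is NP-hard. Besides the results above, Mosenzon and Vakilian~\cite{mv} gave an algorithm that returns a $3\alpha$-IP stable clustering on instances that have an $\alpha$-IP stable one with $\alpha<0.001$. Variants with the minimum, maximum or median distance in place of the average are studied in~\cite{aamand,mv}.

\paragraph{Hedonic Games.}
On the line, exactly stable clusterings always exist~\cite{mw,ahmadi}, although improving moves with $\alpha=1$ can cycle~\cite{mw,haye}. Preferences given by an average over the other members of a coalition define the modified fractional hedonic games~\cite{monaco}. Our lower bound encodes a weighted friendship graph, as used in those games, in a metric.

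\section{Preliminaries and Notations}
We allow $P$ to contain copies of a point, and we write $T$ for the time needed to evaluate one distance. The $k$-means cost of a set and of a clustering are
\[
\cost(S)=\min_{c\in S}\sum_{q\in S}d(c,q)^2,\qquad \cost(\cC)=\sum_{C\in\cC}\cost(C),
\]
and $\OPT$ is the least cost of a $k$-clustering. Allowing centers anywhere in $M$ changes these quantities by a factor of at most $4$.

We use Hoeffding's inequality~\cite{hoeffding} in the following form. If $Y_1,\dots,Y_s$ are independent $\{0,1\}$-variables with mean $\pi$, if $\phi_1,\dots,\phi_s$ are real, and if $L>0$, then
\begin{equation}\label{eq:hoeffding}
\Pr\Big[\Big|\sum_i\phi_i(Y_i-\pi)\Big|>\Big(L\sum_i\phi_i^2\Big)^{1/2}\Big]\le2e^{-2L}.
\end{equation}

\section{5.35-IP Stable Clustering}
This section proves the main theorem.

\paragraph{Algorithm}
Algorithm~\ref{alg:main} looks for an envious point $p$. If $\own(p)$ is not too small, it moves $p$ to the envied cluster. Otherwise both clusters are tiny in diameter. It then merges them and makes a singleton of the point with the largest value of $\own$.

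\begin{algorithm}[ht]
\caption{\label{alg:main}\textsc{Stabilize}}
\begin{algorithmic}[1]
\STATE \textbf{Input}: A set $P$ of $n$ points with a metric $d$, and a $k$-clustering $\cC_0$ of $P$.
\STATE \textbf{Output}: A $5.35$-IP stable $k$-clustering of $P$.
\STATE $\cC\la\cC_0$
\WHILE{some point $p$ $5.35$-envies some cluster $C'\in\cC$}
\STATE $y\la$ a point maximizing $\own(y)$, \quad $R\la\own(y)$
\IF{$\own(p)\ge R/(4n)$}
\STATE move $p$ to $C'$
\ELSE
\STATE merge $C(p)$ with $C'$, and split $C(y)$ into $\{y\}$ and $C(y)\setminus\{y\}$
\ENDIF
\ENDWHILE
\RETURN $\cC$
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis}
The guarantees of the algorithm are as follows.

\begin{theorem}\label{thm:main}
Suppose that $\cost(\cC_0)\le\gamma\cdot\OPT$ with $\gamma\ge1$. After $O(n^3\log(2\gamma))$ iterations, Algorithm~\ref{alg:main} returns a $5.35$-IP stable $k$-clustering of cost at most $7.2\cdot\cost(\cC_0)$. If $\cC_0$ is the greedy $k$-center clustering, the running time is $O(n^2T+n^4k\log n)$.

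Furthermore, from any starting clustering, every sequence of moves in which a point joins a cluster that it $5.35$-envies is finite.
\end{theorem}

The proof uses a potential that the algorithm never has to compute. Let $S\subseteq P$ have size $m\ge1$. Call $u:S\to\mathbb R_{\ge0}$ \emph{feasible} if $u(q)+u(q')\ge d(q,q')$ for all $q,q'\in S$, and define
\[
\Psi(S,u)=9\sum_{q\in S}u(q)^2-\frac6{2m-1}\Big(\sum_{q\in S}u(q)\Big)^2,
\qquad
\Phi(S)=\min_{u\text{ feasible}}\Psi(S,u).
\]
By Cauchy--Schwarz, $\Psi(S,u)\ge3\sum_qu(q)^2$. The feasible set is non-empty and closed, so the minimum is attained. Singletons have potential zero. For a clustering we put $\Phi(\cC)=\sum_{C\in\cC}\Phi(C)$.

We need two lemmas. The first is the main step.

\begin{lemma}\label{lem:increment}
For every non-empty $S\subseteq P$ and every $p\in P\setminus S$,
\[
\avg(p,S)^2\le\Phi(S\cup\{p\})-\Phi(S)\le28.6\cdot\avg(p,S)^2.
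\]
\end{lemma}

\begin{lemma}\label{lem:cost}
For every non-empty $S\subseteq P$, we have $\frac54\cost(S)\le\Phi(S)\le9\cost(S)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $p$ moves to a cluster $C'$ that it $5.35$-envies. Then $\own(p)>0$, so $p$ is not a singleton and no cluster becomes empty. By Lemma~\ref{lem:increment}, the potential drops by at least
\begin{equation}\label{eq:move}
\own(p)^2-28.6\avg(p,C')^2\ge\Big(1-\frac{28.6}{5.35^2}\Big)\own(p)^2\ge\frac{\own(p)^2}{1300}>0.
\end{equation}
No clustering can therefore repeat, which proves the last assertion.

Next consider a merge-and-split step, and let $A=C(p)\cup C'$. We have
\[
\sum_{q\in A}d(p,q)\le n\cdot\own(p)<R/4.
\]
Hence $\diam(A)<R/4$ and $y\notin A$, so the step yields a $k$-clustering. Lemma~\ref{lem:cost} gives $\Phi(A)\le9\sum_{q\in A}d(p,q)^2\le9R^2/16$, which bounds the increase caused by the merge. By Lemma~\ref{lem:increment}, the split lowers the potential by at least $R^2$. Together with~\eqref{eq:move}, this shows that every iteration lowers the potential by $\Omega(R^2/n^2)$.

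Two points $q,q'$ of one cluster $C$ satisfy $d(q,q')\le\avg(q,C)+\avg(q',C)\le2R$. So $\Phi(\cC)\le36nR^2$ by Lemma~\ref{lem:cost}, and each iteration multiplies the potential by at most $1-\Omega(n^{-3})$. At all times,
\[
\tfrac54\OPT\le\tfrac54\cost(\cC)\le\Phi(\cC)\le\Phi(\cC_0)\le9\cost(\cC_0)\le9\gamma\cdot\OPT.
\]
This gives the bounds on the cost and on the number of iterations. (If $\OPT=0$, then $\cC_0$ has cost zero and is already stable.) The output is stable by the stopping condition.

It remains to bound the running time. The greedy algorithm~\cite{gonzalez} picks $k$ centers, each time taking an unchosen point farthest from those already chosen. It puts each center in a separate cluster and assigns every other point to a nearest center. Let $r$ be the largest distance from a point to its center, so that $\cost(\cC_0)\le nr^2$. If $r>0$, the centers and a farthest point form $k+1$ points at pairwise distance at least $r$. Two of them share a cluster in any $k$-clustering, so $\OPT\ge r^2/2$. We may thus take $\gamma=2n$. After computing all distances, we maintain $\sum_{q\in C}d(p,q)$ for every point $p$ and cluster $C$. Each iteration then takes $O(nk)$ time.
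\end{proof}

We turn to the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
For $c\in S$, the function $d(c,\cdot)$ is feasible, which gives the upper bound. The lower bound is trivial for singletons. If $m=|S|\ge2$, then $6m/(2m-1)\le4$, so $\Psi(S,u)\ge5\sum_qu(q)^2$. Let $u$ be optimal, and let $c\in S$ minimize $u$. Then $d(c,q)\le2u(q)$ for all $q\in S$, so $\cost(S)\le4\sum_qu(q)^2\le\frac45\Phi(S)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:increment}]
Let $m=|S|$, and let $\E$ denote the average over $q\in S$. Write $D(q)=d(p,q)$ and $f=\E D=\avg(p,S)$. Suppose that a function $u$ on $S$ with mean $\rho=\E u$ is extended by $u(p)=x$. Then $\Psi$ increases by
\[
G(x,\rho)=\Big(9-\frac6{2m+1}\Big)x^2-\frac{12m}{2m+1}\,x\rho+\frac{12m^2}{4m^2-1}\,\rho^2.
\]
Comparing coefficients gives two other expressions for this quantity:
\begin{align}
G(x,\rho)&=(x+\rho)^2+\frac{16m+2}{2m+1}\Big(x-\frac\rho2\Big)^2+\frac{3\rho^2}{4m-2},\label{eq:G1}\\
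\frac{G(x,\rho)}3&=2x^2+(x-\rho)^2+\frac1{2m+1}\Big(2x(\rho-x)+\frac{\rho^2}{2m-1}\Big).\label{eq:G2}
\end{align}

\paragraph{Lower bound.}
Let $u$ be optimal for $S\cup\{p\}$, with $x=u(p)$ and $\rho=\E u$. Its restriction to $S$ is feasible, so $\Phi(S\cup\{p\})-\Phi(S)\ge G(x,\rho)$. Averaging $D(q)\le x+u(q)$ gives $f\le x+\rho$. Hence $G(x,\rho)\ge f^2$ by~\eqref{eq:G1}.

\paragraph{Upper bound.}
If $f=0$, both potentials vanish. Otherwise we rescale so that $f=1$. If $m=1$, giving both points the value $1/2$ shows that $\Phi(S\cup\{p\})\le5/2$. We may thus assume $m\ge2$.

Let $u$ be optimal for $S$, and put
\[
\rho=\E u,\qquad\beta=\frac{6m}{2m-1}\le4,\qquad x_0=\max_{q\in S}\big(D(q)-u(q)\big),\qquad x=\max\Big\{x_0,\frac{\beta\rho}9\Big\}.
\]
The extension $u(p)=x$ is feasible, so it suffices to prove $G(x,\rho)\le28.6$. Fix a point $q_0\in S$ attaining $x_0$. We first show that
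\begin{equation}\label{eq:lip}
|u(q)-x|\le D(q)\qquad\text{for all }q\in S.
\end{equation}
The derivative of $\Psi(S,u)$ with respect to $u(q)$ is $2(9u(q)-\beta\rho)$. Raising $u(q)$ preserves feasibility, so $u(q)\ge\beta\rho/9$. We also have
\[
D(q_0)\le D(q)+d(q,q_0)\le D(q)+u(q)+u(q_0),
\]
that is, $x_0\le D(q)+u(q)$. These two facts give $x\le u(q)+D(q)$.

For the other direction, if $u(q)=\beta\rho/9$, then $u(q)\le x$. Otherwise $u(q)$ and the derivative are both positive, so a tight constraint must prevent $u(q)$ from decreasing. Thus, for some $q'\ne q$,
\[
u(q)=d(q,q')-u(q')\le D(q)+D(q')-u(q')\le D(q)+x.
\]
This proves~\eqref{eq:lip}.

Let $y=x-\rho$. Averaging~\eqref{eq:lip} gives $|y|\le1$. Since $2x(\rho-x)\le\rho^2/2$ and $2m-1\ge3$, equation~\eqref{eq:G2} gives
\begin{equation}\label{eq:G3}
\frac{G(x,\rho)}3\le2x^2+y^2+\frac{\rho^2}{2m+1}.
\end{equation}

\paragraph{Case 1: $x\le1$.}
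Here $\rho\le2$, and~\eqref{eq:G3} gives $G(x,\rho)\le3(2+1+4/5)<28.6$.

\paragraph{Case 2: $x>1$.}
Here $\beta\rho/9\le4(x+1)/9<x$, so $x=x_0$. The function $D$ is feasible on $S$, and the feasible set is convex. The derivative of $\Psi(S,\cdot)$ at $u$ in the direction $D-u$ is therefore non-negative. With $e=u-D$, so that $\E e=\rho-1$, this says
\begin{equation}\label{eq:first}
9\E[ue]\le\beta\rho(\rho-1).
\end{equation}

We now bound $\E[ue]$ from below, using the identity $2ue=u^2-D^2+e^2$. The definition of $x$ and~\eqref{eq:lip} give $u\ge|D-x|$ pointwise. Hence $u^2-D^2\ge x^2-2xD$. The value $e(q_0)=-x$ lies below the mean of $e$ by $\delta=\rho-1+x\ge\rho$. The other $m-1$ deviations from the mean sum to $\delta$. By Cauchy--Schwarz, the variance of $e$ is then at least $\frac1m\big(\delta^2+\frac{\delta^2}{m-1}\big)=\frac{\delta^2}{m-1}$. It follows that
\[
2\E[ue]\ge x^2-2x+(\rho-1)^2+\frac{\rho^2}{m-1}.
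\]
Combining this with~\eqref{eq:first} and $\beta=3+3/(2m-1)$, we get
\[
Z:=3x^2-6x+\rho^2-4\rho+3\le\frac{2\rho(\rho-1)}{2m-1}-\frac{3\rho^2}{m-1}\le-\frac{2\rho^2}{m-1}.
\]
In particular, $\rho^2/(2m+1)\le-\frac43Z$. Substituting $\rho=x-y$ gives $Z=4x^2-10x-2xy+y^2+4y+3$. Now~\eqref{eq:G3} yields
\[
\frac{G(x,\rho)}3\le2x^2+y^2-\frac43Z=\frac{28}3+\frac{y^2}5-\frac{10}3\Big(x-2-\frac{2y}5\Big)^2\le\frac{28}3+\frac15.
\]
Thus $G(x,\rho)\le28.6$.
\end{proof}

\section{Near-Exact Stability with Few Clusters}
We next show that the factor tends to $1$ when $k$ is at most a small multiple of $\log n$.

\paragraph{Algorithm}
Algorithm~\ref{alg:few} keeps a set $U$ of unassigned points and the number $j$ of clusters still to be formed. It orders $U$ by distance from a median. If there is a large gap among the $j$ largest distances, the points above the gap become singletons. Otherwise it forms all $j$ remaining clusters at once, in what we call the \emph{mixing step}.

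\begin{algorithm}[ht]
\caption{\label{alg:few}\textsc{Peel-and-Mix}}
\begin{algorithmic}[1]
\STATE \textbf{Input}: A set $P$ of $n$ points with a metric $d$, and an integer $k\le\frac1{10}\log_2n$.
\STATE \textbf{Output}: A $k$-clustering of $P$.
\STATE $U\la P$, \quad $j\la k$
\WHILE{$j\ge2$}
\STATE $N\la|U|$, \quad $c\la$ a point of $U$ minimizing $\sum_{q\in U}d(c,q)$
\STATE order $U$ as $q_1,\dots,q_N$ so that $x_t:=d(c,q_t)$ is non-increasing
\IF{$x_i\ge3x_{i+1}$ for some $i<j$}
\STATE output $\{q_1\},\dots,\{q_i\}$, remove these points from $U$, and set $j\la j-i$
\ELSE
\STATE $h\la\lceil N^{2/3}\rceil$
\STATE for $i=1,\dots,j$: \ $C_i\la\{q_t:t\le h,\ t\equiv i\pmod j\}$ and $W_i\la\sum_{q\in C_i}d(c,q)$
\STATE add each $q_t$ with $t>h$ independently to $C_i$ with probability $\pi_i=W_i/(W_1+\dots+W_j)$
\STATE output $C_1,\dots,C_j$ and stop
\ENDIF
\ENDWHILE
\STATE output $U$
\end{algorithmic}
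\end{algorithm}

\paragraph{Analysis}
Throughout this section, $n$ is larger than a suitable absolute constant. In particular $N\ge n-k\ge n/2$ and $h\ge j$.

\begin{theorem}\label{thm:few}
Let $2\le k\le\frac1{10}\log_2n$. Algorithm~\ref{alg:few} runs in $O(n^2(T+k))$ time. With probability $1-O(n^{-2})$, it returns an $\alpha$-IP stable $k$-clustering with
\[
\alpha=1+O\big(k3^kn^{-1/3}\sqrt{\log n}\big)=1+O(n^{-1/6}).
\]
\end{theorem}

The theorem follows from a lemma on the mixing step. For $p\in U$, write $F(p)=\sum_{q\in U}d(p,q)$.

\begin{lemma}\label{lem:mix}
In the mixing step, $\pi_i\ge1/(j3^j)$ for all $i$. Moreover, there is $\xi=O(N^{-1/3}\sqrt{\log N})$ such that, with probability $1-O(N^{-2})$, all $i\le j$ and $p\in U$ satisfy
\[
\Big|\sum_{q\in C_i}d(p,q)-\pi_iF(p)\Big|\le\xi F(p)
\qquad\text{and}\qquad
\big||C_i|-\pi_iN\big|\le\xi N-1.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
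There are at most $k$ iterations, and each takes $O(n^2)$ time once the distances are known.

When $q_1,\dots,q_i$ become singletons, the remaining set has diameter at most $2x_{i+1}$. Its distance to each new singleton is at least $x_i-x_{i+1}\ge2x_{i+1}$. So these singletons are never $1$-envied, however the remaining set is clustered. Singletons envy no cluster. If the mixing step is not reached, the output is therefore $1$-IP stable.

Otherwise, assume that the event in Lemma~\ref{lem:mix} holds, and put $\eta=k3^k\xi\ge\xi/\pi_i$. Since $3^k\le n^{0.16}$, we have $\eta=O(n^{-1/6})$. For every $p\in U$ and every $i$, both $\avg(p,C_i)$ and $\avg(p,C_i\setminus\{p\})$ lie between
\[
\frac{1-\eta}{1+\eta}\cdot\frac{F(p)}N\qquad\text{and}\qquad\frac{1+\eta}{1-\eta}\cdot\frac{F(p)}N.
\]
The clustering is thus $\big(\frac{1+\eta}{1-\eta}\big)^2$-IP stable, and this factor is $1+O(\eta)$.
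\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
We have $x_i<3x_{i+1}$ for all $i<j$, so $x_j>0$ and $x_1\le3^{j-1}x_j$. The first $h$ points are dealt out cyclically in sorted order. Hence $W_1\ge\dots\ge W_j\ge W_1-x_1$ and $W_j\ge x_j$. It follows that $W_1\le(1+3^{j-1})W_j\le3^jW_j$, which gives the bound on $\pi_i$.

Fix $p$ and $i$. Let $W=\sum_{t\le N}x_t$ and $a=d(c,p)$. The choice of $c$ gives $W\le F(p)$, and the triangle inequality gives $Na\le F(p)+W\le2F(p)$. Let $Y_t$ be the indicator of $q_t\in C_i$. Then
\[
\sum_{q\in C_i}d(p,q)-\pi_iF(p)=\sum_{t\le h}(Y_t-\pi_i)\,d(p,q_t)+\sum_{t>h}(Y_t-\pi_i)\,d(p,q_t).
\]
The definition of $\pi_i$ ensures that $\sum_{t\le h}(Y_t-\pi_i)x_t=0$. As $|d(p,q_t)-x_t|\le a$, the first sum has absolute value at most $ha\le2hF(p)/N=O(N^{-1/3})F(p)$.

For $t>h$ we have $x_t\le W/h$, so
\[
\sum_{t>h}d(p,q_t)^2\le2Na^2+2\sum_{t>h}x_t^2\le\frac{8F(p)^2}N+\frac{2W^2}h=O(N^{-2/3})F(p)^2.
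\]
Apply~\eqref{eq:hoeffding} with $L=2\ln N$. With probability at least $1-2N^{-4}$, the second sum has absolute value $O(N^{-1/3}\sqrt{\log N})F(p)$. With the same probability, $\big||C_i|-\pi_iN\big|\le h+\sqrt{LN}=O(N^{2/3})$. A union bound over these $j(N+1)$ events completes the proof.
\end{proof}

\section{A Lower Bound Beyond Logarithmically Many Clusters}
The restriction on $k$ in Theorem~\ref{thm:few} is necessary up to a constant factor.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that, whenever $C\log n\le k\le n-C$, some $n$-point metric has no $1.01$-IP stable $k$-clustering.
\end{theorem}

The main construction covers the following range of $k$.

\begin{lemma}\label{lem:chain}
Let $K=3\cdot10^6$ and $n\ge2$. If $K\ln n\le k\le n/K$, then some $n$-point metric has no $1.01$-IP stable $k$-clustering.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
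We first show that an example for $(n,k)$ gives one for $(n+1,k+1)$. Add to $P$ a point $y$ at distance $2n\diam(P)$ from every other point. If $y$ shares a cluster with some $p\in P$, then $\own(p)\ge2\diam(P)$, and $p$ $1.01$-envies every other cluster. So $y$ is a singleton in any $1.01$-IP stable $(k+1)$-clustering. Deleting it would leave a $1.01$-IP stable $k$-clustering of $P$.

Now let $s=n-k\ge C$, where $C$ is sufficiently large. If $k\le s/K$, Lemma~\ref{lem:chain} applies directly. Otherwise it applies to $k'=\lfloor s/K\rfloor$ and $n'=s+k'$, and we add $k-k'$ points as above.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Arrange the $n$ points in levels $\Gamma_i=\{a_i,b_i,c_i,z_i\}$ for $i=1,2,\dots$, where the last level may be incomplete. Let $\theta=0.995$, and give each $p\in\Gamma_i$ the scale $x_p=\theta^i$. The following pairs are \emph{friends}, with the stated weights:
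\begin{gather*}
w(a_i,b_i)=w(c_i,b_i)=5,\qquad w(z_i,b_i)=3,\\
w(z_i,a_i)=w(z_i,c_i)=1,\qquad w(z_i,q)=1\ \text{ for all }q\in\Gamma_{i+1}.
\end{gather*}
All other pairs are \emph{strangers}. Each point has at most $8$ friends, of total weight at most $14$. For distinct $p,q$ with $x_p\ge x_q$, set
\[
d(p,q)=d(q,p)=\begin{cases}(1-w(p,q)/50)\,x_p&\text{if $p,q$ are friends,}\\ x_p+x_q/2&\text{if $p,q$ are strangers.}\end{cases}
\]
Thus $0.9\max\{x_p,x_q\}\le d(p,q)\le x_p+x_q$ for distinct points.

To check the triangle inequality, take distinct $p,q,r$ with $x_p\ge x_r$, so that $d(p,r)\le x_p+x_r/2$. If $p,q$ are strangers, then $d(p,q)+d(q,r)\ge x_p+0.9x_r$. If they are friends, then $x_q\ge\theta x_p$, and $d(p,q)+d(q,r)\ge0.9(1+\theta)x_p\ge1.5x_p$. So $d$ is a metric.

Suppose that a $1.01$-IP stable $k$-clustering exists. Call a cluster \emph{mixed} if it contains two strangers. Let $\mu(A)$ be the mean scale of a cluster $A$. Let $\mu_0$ be the least such mean, attained by the cluster $A_0$.

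\paragraph{Step 1: every mixed cluster $A$ has $\mu(A)\le35\mu_0$.}
We may assume $A\ne A_0$. Let $i$ be the largest level that meets $A$. Some $q\in A\cap\Gamma_i$ has a stranger in $A$. Indeed, if $A$ has a point outside $\Gamma_i\cup\{z_{i-1}\}$, any $q\in A\cap\Gamma_i$ will do. Otherwise $A$ contains $a_i$ and $c_i$, the only strangers in that set.

The point $q$ has the least scale in $A$. It has at most four friends in $A$, and some number $t\ge1$ of strangers. Hence
\[
\own(q)\ge x_q\Big(1+\frac{t/2-14/50}{t+4}\Big)\ge1.044\,x_q.
\]
Stability gives $\own(q)\le1.01\avg(q,A_0)\le1.01(x_q+\mu_0)$. Together these imply $x_q\le30\mu_0$, and so $\own(q)\le1.01\cdot31\mu_0$. Since $q$ has the least scale in $A$, we also have $\own(q)\ge0.9\mu(A)$. Thus $\mu(A)\le35\mu_0$.

\paragraph{Step 2: the first mixed cluster is large and avoids level $1$.}
A largest cluster $H$ has at least $n/k\ge K$ points, so it is mixed. Let $\tau$ be the smallest level that meets a mixed cluster. Choose $p\in\Gamma_\tau$ in a mixed cluster $A$. All points of $H$ have level at least $\tau$, so their scales sum to at most $4\theta^\tau/(1-\theta)=800\,\theta^\tau$. By Step~1,
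\[
\frac{\theta^\tau}{|A|}\le\mu(A)\le35\mu_0\le35\mu(H)\le28000\,\theta^\tau\frac kn.
\]
Therefore $|A|\ge100$.

The first $\lceil k/4\rceil-1$ levels contain fewer than $k$ points, so some cluster avoids them. This gives $\mu_0\le\theta^{k/4}\le e^{-k/800}$. If $\tau=1$, then $\theta/n\le\mu(A)\le35e^{-k/800}$, contrary to $k\ge K\ln n$. So $\tau\ge2$.

\paragraph{Step 3: $z_i$ is a singleton for every $i<\tau$.}
We use induction on $i$, so $z_{i-1}$ is a singleton if it exists. The level $\Gamma_i$ is complete, and none of its points lies in a mixed cluster. Hence the clusters of $a_i,b_i,c_i$ are contained in $\Gamma_i$, and $B=C(b_i)$ contains at most one of $a_i,c_i$. Suppose that $z_i$ is not a singleton.
\begin{itemize}
\item If $z_i\notin B$, all other members of $C(z_i)$ are friends of $z_i$ of weight $1$, at level $i$ or $i+1$. So $\own(z_i)=0.98\,\theta^i$, whereas $\avg(z_i,B)\le\frac12(0.94+0.98)\theta^i=0.96\,\theta^i$.
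\item If $z_i\in B$, assume by symmetry that $c_i\notin B$. Each friend of $c_i$ is then in $B$ or is a singleton, so $\{c_i\}$ is a cluster. We have $\own(b_i)\ge\frac12(0.90+0.94)\theta^i=0.92\,\theta^i$, whereas $d(b_i,c_i)=0.90\,\theta^i$.
\end{itemize}
In both cases the ratio exceeds $1.01$, contradicting stability. This completes the induction.

\medskip
By Steps~2 and~3, $\{z_{\tau-1}\}$ is a cluster. Return to the point $p\in A\cap\Gamma_\tau$. Its friends have total weight at most $14$, and $|A|\ge100$. Hence
\[
\own(p)\ge\Big(1-\frac{14/50}{99}\Big)\theta^\tau>0.997\,\theta^\tau,
\qquad\text{while}\qquad
1.01\,d(p,z_{\tau-1})=\frac{1.01\cdot0.98}{0.995}\,\theta^\tau<0.995\,\theta^\tau.
\]
So $p$ $1.01$-envies $\{z_{\tau-1}\}$, a contradiction.
\end{proof}

\section{Conclusion}
We reduced the stability factor for general metrics from $240$ to $5.35$. The proof also gives termination of the natural local search and a $k$-means guarantee. We further showed that the optimal factor is $1+o(1)$ for $k\le\frac1{10}\log_2n$, and is bounded away from $1$ for $C\log n\le k\le n-C$.

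\paragraph{Future directions}
Three questions remain open.
\begin{itemize}
\item What is the exact value of $\sup_{n,k}\alpha^*(n,k)\in[13/12,\,5.35]$?
\item Can a comparable constant be achieved in $\widetilde O(nk)$ time, or together with a constant approximation for $k$-center?
\item Is $O(1)$-IP stability compatible with a constant approximation for $k$-median? This part of the question in~\cite{aamand} is not covered by our potential.
\end{itemize}

\appendix
\section{A Four-Point Lower Bound}\label{app:four}
Ahmadi et al.~\cite{ahmadi} showed that four points can rule out exact stability for $k=2$. The following instance gives $\alpha^*(4,2)\ge13/12$. Take points $a,b,c,z$ with
\[
d(a,b)=d(b,c)=78,\qquad d(a,c)=156,\qquad d(b,z)=91,\qquad d(a,z)=d(c,z)=108.
\]
These distances satisfy the triangle inequality. Up to exchanging $a$ and $c$, there are five $2$-clusterings. The table lists an envious point for each.
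\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Clustering & Point & Average to own cluster & Average to other cluster\\ \hline\hline
$\{a\},\{b,c,z\}$ & $b$ & $84.5$ & $78$\\ \hline
$\{b\},\{a,c,z\}$ & $a$ & $132$ & $78$\\ \hline
$\{z\},\{a,b,c\}$ & $a$ & $117$ & $108$\\ \hline
$\{a,b\},\{c,z\}$ & $z$ & $108$ & $99.5$\\ \hline
$\{a,c\},\{b,z\}$ & $a$ & $156$ & $93$\\ \hline
\end{tabular}
\end{center}
In every row, the ratio of the two averages is at least $13/12$.

\end{document}
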